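\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hr}{\mathcal{H}^2_{\mathrm{rad}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title[Scattering Or Blow-Up Above The Ground State Energy]{Scattering Or Blow-Up Above The Ground State Energy For The Radial Energy-Critical Klein-Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\partial_{tt}u-\Delta u+u=u^5$ on $\R^3$ with radial data in $H^2\times H^1$. We prove that, at every energy, a global solution that tends weakly to zero scatters. Thus radiation cannot sustain a concentrating ground state for an infinite time. We deduce that every solution scatters or blows up in finite time in two regimes: when the energy is at most slightly above that of the ground states, and when the data have arbitrary size but are concentrated near the origin. The second regime contains any fixed datum once the mass parameter is small. We also obtain type II blow-up from smooth compactly supported data. The proof reads the equation as an evolution in the radial variable. In that direction the mass term preserves positivity and forces exponential growth.
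\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the focusing energy-critical Klein-Gordon equation
\begin{equation}\label{KG}
\partial_{tt}u-\Delta u+u=u^5,\qquad (t,x)\in\R\times\R^3,
\end{equation}
for real-valued $u$. Write $\vec u:=(u,\partial_tu)$ and $\HH:=H^1\times L^2$. Each datum in $\HH$ generates a unique maximal solution, continuous in $\HH$ and locally in $L^5_tL^{10}_x$, on an interval $I(u)=(-T_-,T_+)$. It conserves
\[
E(\vec u):=\tfrac12\|\vec u\|_{\HH}^2-\tfrac16\|u\|_{L^6}^6 .
\]
We say that $u$ \emph{scatters} (forward in time) if $T_+=\infty$ and $\vec u(t)$ is asymptotic in $\HH$ to a solution of the linear equation as $t\to\infty$.

By the Pohozaev identity, \eqref{KG} has no nonzero stationary solution. The relevant ground states are those of the wave equation $\partial_{tt}u-\Delta u=u^5$, namely the rescalings of $\pm W$, where
\[
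W(x):=(1+|x|^2/3)^{-1/2},\qquad E_W:=\tfrac12\|\nabla W\|_{L^2}^2-\tfrac16\|W\|_{L^6}^6 .
\]
Ibrahim, Masmoudi and Nakanishi proved that every solution of \eqref{KG} scatters or blows up in finite time when $E<E_W$ \cite{IMN1}, following Kenig and Merle \cite{KM}, and also when $E=E_W$ \cite{IMN2}. Roy \cite{Roy} treated energies slightly above $E_W$, in dimensions $3,4,5$ and without symmetry, by the method of \cite{NS,KNS}. He showed that a solution scatters, or blows up in finite time, or stays near the ground states until $T_+$. His theorem does not describe the solutions of the third kind, and in particular does not say whether they can be global.

In the related problems they can. For the subcritical Klein-Gordon equation the trapped solutions are global \cite{NS}. For the critical wave equation, besides $W$ itself, there are global radial solutions that concentrate $W$ as $t\to\infty$ \cite{DK}. We show that nothing of this kind happens for \eqref{KG} with data in the space $\Hr$ of radial elements of $H^2\times H^1$.

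\begin{thm}\label{main}
Let $u$ denote a solution of \eqref{KG} with data in $\Hr$.
\begin{enumerate}
\item For every $E_1$ there are $R,\delta>0$ with the following property. If $E(\vec u)\le E_1$, $T_+=\infty$ and
\begin{equation}\label{hyp}
\limsup_{t\to\infty}\|u(t)\|_{L^2(1\le|x|\le R)}\le\delta,
\end{equation}
then $u$ scatters. In particular a solution with $T_+=\infty$, of any energy, scatters if and only if $u(t)\rightharpoonup0$ in $L^2$.
\item There is $\epsilon_0>0$ such that, if $E(\vec u)<E_W+\epsilon_0$, then either $T_+<\infty$ or $u$ scatters.
\item For every $A_0$ there is $\epsilon>0$ such that the same alternative holds if
\begin{equation}\label{conc}
\|\vec u(0)\|_{\HH}\le A_0,\qquad\|\vec u(0)\|_{\HH(|x|\ge\epsilon)}\le\epsilon .
\end{equation}
\item There are radial $\phi\in C_c^\infty(\R^3)$, with $E(\phi,0)$ arbitrarily close to $E_W$, such that the solution with data $(\phi,0)$ satisfies $T_\pm<\infty$ and $\sup_{t\in I(u)}\|\vec u(t)\|_{\HH}<\infty$.
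\end{enumerate}
\end{thm}

By time reversal the same statements hold for negative times. Part (2) settles the third case of \cite{Roy} in our class: a solution that stays near the ground states blows up in finite time, with bounded norm. Part (3) has no restriction on the energy. Applying it to $m^{-1/2}u(t/m,x/m)$ with $m$ small, we get the following.

\begin{cor}
For every datum in $\Hr$ there is $m_0>0$ such that, for $0<m<m_0$, the solution of $\partial_{tt}u-\Delta u+m^2u=u^5$ with this datum scatters or blows up in finite time, in each time direction.
\end{cor}

\begin{rem}
Radial symmetry, the dimension and the extra derivative are all used in the proof, and we claim nothing without them. Nor do we prove the alternative of (2) at all energies. Part (1) reduces that problem to excluding solutions that, like a breather, keep returning a definite amount of $L^2$ norm to a fixed annulus.
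\end{rem}

We now describe the proof. Let $v=ru$, $r=|x|$. Away from its core, a concentrated ground state is $v\approx\mu$, where $\mu>0$ is comparable to the square root of its scale. Because of the zero-energy resonance, it acts on the rest of the solution as the boundary condition $v_r=0$. To first order we therefore have
\[
v_{rr}-v_{tt}=v,\qquad v(t,0)=\mu(t)>0,\qquad v_r(t,0)=0 .
\]
This is a Cauchy problem in $r$ with a positive kernel, and its solutions grow like $e^r$. Since $v$ is bounded, $\mu$ must be extremely small. This is a form of the principle that a function with a spectral gap changes sign (see \cite{EN}). At the energy $E_W$, the oscillation caused by the mass was already used in \cite{IMN2}.

The difficulty is that the errors are governed by the size $N$ of the radiation crossing $r=1$, whereas positivity only controls time averages of $\mu$. We show that the errors are $O(N^3)$, so that these averages are almost $O(N^3)$. We also show that the incoming radiation keeps one derivative uniformly in time. This allows us to recover $N$ from the averages with the exponent $2/5$. As $3\cdot\frac25>1$, iteration gives superexponential decay. The solution then emits no radiation and has energy exactly $E_W$, which contradicts \cite{IMN2}.

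Several ingredients come from earlier work. The a priori bounds rest on the arguments of Levine \cite{Lev} and Cazenave \cite{Caz}. Proposition \ref{cone} belongs to the theory of exterior cones of Duyckaerts, Kenig and Merle \cite{DKM}. The use of maximal functions of the radiation, and the fact that the radial wave equation in $\R^3$ allows only one bubble, are due to Shen \cite{Shen}. A criterion of the form \eqref{hyp} was introduced by Tao \cite{Tao} for a subcritical Schr\"odinger equation, where bubbles do not arise. For type II blow-up for the wave equation, see \cite{KST,HR}.

Section \ref{sec:main} states seven propositions and derives (1)--(3) from them. The following sections prove the propositions, and the last one proves (4).

\section{Notation}

\subsection{General notation}
We write $\langle t\rangle=(1+t^2)^{1/2}$. We fix a smooth function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Implicit constants may depend on the energy bound $E_1$, which we take $\ge1$. For $g(0)=0$ we use freely $|g(r)|\le\sqrt r\,\|g'\|_{L^2(0,r)}$ and Hardy's inequality $\|g/r\|_{L^2}\le2\|g'\|_{L^2}$.

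\subsection{Radial reduction}
For data in $\Hr$, regularity persists on $I(u)$. Thus $u(t)$ is bounded for each $t$, and $v:=ru$ lies in $C^j(I(u);H^{2-j}(0,\infty))$ for $j=0,1,2$. Set
\[
F:=v^5/r^4,\qquad f:=F-v,\qquad X:=v_t+v_r,\qquad Y:=v_t-v_r .
\]
We call $X$ the incoming wave and $Y$ the outgoing wave. The equation reads
\begin{equation}\label{char}
v_{tt}-v_{rr}=(\partial_t-\partial_r)X=(\partial_t+\partial_r)Y=f,\qquad v(t,0)=0 .
\end{equation}
Let $e:=\frac12(v_t^2+v_r^2+v^2)-v^6/(6r^4)$ and $\EE(t,\ell):=\int_0^\ell e\,dr$. Then
\begin{equation}\label{flux}
E(\vec u)=4\pi\EE(t,\infty),\qquad\partial_t\EE(t,\ell)=\tfrac14(X^2-Y^2)(t,\ell).
\end{equation}

\subsection{Ground states}
For $c\in\R$, the function $v^c:=cr(1+c^4r^2/3)^{-1/2}$ solves $g''+g^5/r^4=0$ with $g(0)=0$, $g'(0)=c$. For $c>0$ we put $\mu=\sqrt3/c$ and write $v^c$ as
\[
v_\mu(r)=\frac{\mu r}{\sqrt{r^2+\lambda^2}},\qquad\lambda:=\frac{\mu^2}{\sqrt3}.
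\]
Its static energy $\int_0^\infty\big(\frac12(v_\mu')^2-v_\mu^6/(6r^4)\big)dr$ equals $e_0:=E_W/4\pi$, and
\[
0\le v_\mu\lesssim\min(\mu,\sqrt r),\qquad0\le v_\mu'\lesssim\min(r^{-1/2},\mu^5r^{-3}).
\]
Moreover $\partial_\mu v_\mu=\Psi(r/\lambda)$, where $\Psi(y):=y(y^2-1)(1+y^2)^{-3/2}$. This function spans the solutions of $g''+5v_\mu^4r^{-4}g=0$ that vanish at $0$. We have $\Psi<0$ on $(0,1)$ and $|\Psi-1|+\langle y\rangle|\Psi'|\lesssim\langle y\rangle^{-2}$.

\subsection{Functionals and known results}
Let $K(\phi):=\|\nabla\phi\|_{L^2}^2-\|\phi\|_{L^6}^6$. Then
\begin{equation}\label{EK}
E(\vec u)=\tfrac12\|u_t\|_{L^2}^2+\tfrac12\|u\|_{L^2}^2+\tfrac13\|\nabla u\|_{L^2}^2+\tfrac16K(u).
\end{equation}
By the sharp Sobolev inequality, $\phi\ne0$ and $K(\phi)\le0$ imply $\|\nabla\phi\|_{L^2}^2\ge3E_W$.

We use the standard Strichartz theory in $L^5L^{10}$ and $L^4L^{12}$. Scattering is equivalent to finiteness of the $L^5L^{10}$ norm on $[0,T_+)$. The stability lemma states that if an approximate solution is bounded in $L^5L^{10}$, and its errors in the data and in $L^1L^2$ are small in terms of this bound, then the exact solution also has finite norm. We also use
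\begin{equation}\label{interp}
\|u\|_{L^5L^{10}}^5\le\|u\|_{L^\infty L^6}\|u\|_{L^4L^{12}}^4 .
\end{equation}

\begin{thm}[\cite{IMN1,IMN2}]\label{IMN}
Let $E(\vec u)\le E_W$. If $K(u(0))\ge0$ then $u$ scatters in both time directions, and if $K(u(0))<0$ then $T_\pm<\infty$. For each $E'<E_W$, the solutions with $K(u(0))\ge0$ and $E(\vec u)\le E'$ are uniformly bounded in $L^5L^{10}(\R\times\R^3)$.
\end{thm}

The uniform bound is the form in which scattering is proved in \cite{IMN1}.

\subsection{Incoming and outgoing free waves}\label{free}
Let $\varphi$ be a real Schwartz function with $\hat\varphi$ supported in $|\omega|\ge2$. Put $\xi(\omega):=\omega\sqrt{1-\omega^{-2}}$ and
\[
\Phi^\pm(t,r):=\frac1{2\pi}\int\hat\varphi(\omega)e^{i\omega t\pm i\xi(\omega)(r-1)}\,d\omega .
\]
These functions solve $\Phi_{tt}-\Phi_{rr}+\Phi=0$ on $\R^2$. At $r=1$ we have $\Phi^\pm=\varphi$ and $\Phi^\pm_r=\pm(\varphi'+B\varphi)$, where $B$ has the bounded symbol $i(\xi-\omega)$. Since $1\le\xi'\le2$, Plancherel's theorem gives, for all $t,t_0$ and all $r\ge1$,
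\begin{equation}\label{weights}
\|\Phi^\pm(t)\|_{L^2}+\|\langle\cdot-t_0\rangle B\varphi\|_{L^2}+r^{-1}\|\langle\cdot-t_0\rangle\Phi^\pm(\cdot,r)\|_{L^2}\lesssim\|\langle\cdot-t_0\rangle\varphi\|_{L^2}.
\end{equation}
By non-stationary phase, $\Phi^+$ and its derivatives decay rapidly in $\{t\ge0,r\ge1\}$. The same holds for $\Phi^-$ in $\{t\ge0,r\le1\}$ and in $\{t\le0,r\ge1\}$.

\section{Proof of Theorem \ref{main}}\label{sec:main}

In Propositions \ref{apriori}--\ref{decay}, $u$ has data in $\Hr$, $T_+=\infty$ and $E(\vec u)\le E_1$. We start with bounds that hold for every such solution.

\begin{prop}\label{apriori}
Let $y(t):=\|u(t)\|_{L^2}^2$.
\begin{enumerate}
\item[(a)] We have $y(t)\le\max(y(0),3E_1)$, $\limsup_{t\to\infty}y\le3E_1$, and $\sqrt{y(t)}\le\sqrt{y(0)}+\sqrt{6E_1}\,t$.
\item[(b)] For $t\ge0$ and $\ell>0$, $\int_{t+\ell}^{t+2\ell}\|\vec u\|_\HH^2\lesssim\ell+\ell^{-1}\sup_{[t,t+3\ell]}y$.
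\item[(c)] If $y(0)\le4E_1$, then for $t\ge\frac12$ and $r\ge1$
\begin{equation}\label{B}
\int_t^{t+1}\|\vec u\|_\HH^2+\|(v,v_t)(t)\|_{H^1\times L^2(\frac12,\infty)}+|v(t,r)|+\|(X,Y)(\cdot,r)\|_{L^2(t,t+1)}\lesssim1 .
\end{equation}
\end{enumerate}
\end{prop}

After a time translation we may, and do, assume \eqref{B}. The next proposition is the only place where the extra derivative is used quantitatively.

\begin{prop}\label{incoming}
For all sufficiently large $t$ and all $0<\kappa\lesssim1$,
\[
\sup_{1\le r\le2}\int_{t-1}^{t+4}|v(\tau,r)|\,d\tau\le\kappa\quad\Longrightarrow\quad\|X(\cdot,1)\|_{L^2(t-1,t+1)}\lesssim\kappa^{2/5}.
\]
The implicit constant depends only on $E_1$.
\end{prop}

We measure the radiation crossing $r=1$ by
\begin{gather*}
N(t):=\|X(\cdot,1)\|_{L^2(t-1,t+1)}+\|Y(\cdot,1)\|_{L^2(t-1,t+1)}+|v(t,1)|,\\
k_\pm(t,r):=\tfrac12\big[X(t+r-1,1)\pm Y(t-r+1,1)\big]\qquad(0<r<2),\\
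k(t,r):=|X(t+r-1,1)|+|Y(t-r+1,1)|,\\
Z_0(t,r):=\frac1{2r}\int_0^{2r}k(t,s)\,ds,\qquad M(t):=N(t)+\sup_{0<r\le1}Z_0(t,r).
\end{gather*}
Hardy's inequality and the maximal theorem give
\begin{equation}\label{max}
\begin{gathered}
\|k(t)\|_{L^2(0,2)}+\|Z_0(t)\|_{L^2(0,1)}+Z_0(t,1)\lesssim N(t),\\
\|M\|_{L^2(t-1,t+1)}+\sup_r\|k(\cdot,r)\|_{L^2(t-1,t+1)}\lesssim\sup_{|s-t|\le2}N(s).
\end{gathered}
\end{equation}
When the radiation is small, the solution is almost stationary in the unit ball.

\begin{prop}\label{cone}
For each $A_1$ there is $\nu_0>0$ such that the following holds, with constants depending only on $A_1$. Fix $t$. Suppose that $\|v_r(t)\|_{L^2(0,1)}\le A_1$ and that, for some numbers $\nu\le\nu_0$ and $M\ge\nu$,
\[
\|Z_0(t)\|_{L^2(0,1)}+Z_0(t,1)+|v(t,1)|\le\nu,\qquad\sup_{0<r\le1}Z_0(t,r)\le M .
\]
Let $h:=v_r-\int_r^1F\,ds$. Then, at time $t$ and for $0<r\le1$:
\begin{enumerate}
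\item[(i)] $|v|\lesssim\nu$;
\item[(ii)] $|v_t-k_+|+|h-k_-|\le J$, where $\|J\|_{L^2(0,1)}\lesssim\nu$ and $J\lesssim M$;
\item[(iii)] for some $c\in\R$, $|v-v^c|\lesssim Mr$ and $|v_r-\partial_rv^c-h|\lesssim M$.
\end{enumerate}
The proof uses the equation only in the cone $\{(\tau,r):|\tau-t|\le r\le1\}$.
\end{prop}

It follows that the only obstruction to part (1) is a single bubble.

\begin{prop}\label{bubble}
There is $R=R(E_1)$ with the following property. Assume \eqref{hyp} with $\delta$ small in terms of $E_1$, and assume that $u$ does not scatter. Then for all large $t$ we have $N(t)\lesssim\delta^{1/10}$, and $u^4\le0.01$ for $r\ge1$. Moreover, after replacing $u$ by $-u$ if necessary, there is a $C^1$ function $\mu(t)>0$ such that $\eta:=v-v_\mu$ satisfies, for $0<r\le1$,
\begin{gather}
\mu+|v|+\|\eta_r\|_{L^2(0,1)}+\|v_t\|_{L^2(0,1)}\lesssim N,\label{mod1}\\
|\mu'|+|\eta|/r\lesssim M,\qquad|\eta_r|+|v_t|\lesssim k+M.\label{mod2}
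\end{gather}
\end{prop}

The next proposition is the heart of the paper.

\begin{prop}\label{decay}
In the situation of Proposition \ref{bubble}, with $\delta$ small enough, $N(t)=O(e^{-at})$ for every $a>0$. For every $\theta<1$, $\sup_{1\le r\le\theta t}|v(t,r)|$ decays exponentially.
\end{prop}

The last two propositions lead from (1) to (2) and (3). In them, $o(1)$ refers to $n\to\infty$.

\begin{prop}\label{compact}
Assume Theorem \ref{main} (1). Let $u_n$ be forward global solutions with data in $\Hr$ and bounded energies. Let $\vec P_n=(P_n,\partial_tP_n)\in C([2,\infty);\HH)$ be radial, and put $w_n:=u_n-P_n$. Assume that, uniformly for $t\ge2$:
\begin{enumerate}
\item[(a)] $E(\vec w_n(t))\le E_W+o(1)$;
\item[(b)] $\|P_n(t)\|_{L^2}+\|(\partial_{tt}w_n-\Delta w_n+w_n-w_n^5)(t)\|_{L^2}=o(1)$;
\item[(c)] the free wave with data $\vec P_n(t)$ at time $t$ is $o(1)$ in $L^5L^{10}([t,\infty)\times\R^3)$.
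\end{enumerate}
Then $u_n$ scatters for all large $n$.
\end{prop}

\begin{prop}\label{shell}
Let $u_n$ be forward global solutions with data in $\Hr$ that satisfy \eqref{conc} with $A_0$ fixed and $\epsilon=\epsilon_n\to0$. Then there exist $P_n$ satisfying (a), (b) and (c).
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Suppose that \eqref{hyp} holds with $R,\delta$ as in Propositions \ref{bubble} and \ref{decay}, and that $u$ does not scatter. The function $\chi(r)v$, extended by zero, solves the linear Klein-Gordon equation on the line with source $\chi F-2\chi'v_r-\chi''v$. On $r\le t/2$ this source is exponentially small in $L^2$, by \eqref{mod1} and Proposition \ref{decay}. On $r\ge t/2$ it is $O(t^{-4})$ in $L^2$, by \eqref{B}. Hence $\chi v$ is asymptotic in $H^1\times L^2(\R)$ to a free wave $v_L$.

By Proposition \ref{decay}, $\|v_L(t)\|_{L^2(|r|\le\theta t)}\to0$ for every $\theta<1$. On the other hand,
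\[
\lim_{\theta\to1}\limsup_{t\to\infty}\|v_L(t)\|_{L^2(|r|\ge\theta t)}=0 .
\]
Indeed, this holds by non-stationary phase for data with Fourier transform in $C_c^\infty$, and then in general by density. So $\|v_L(t)\|_{L^2}\to0$. The time average of $\|v_L\|_{L^2}^2$ tends to a positive multiple of $\|(v_L,\partial_tv_L)(0)\|_{L^2\times H^{-1}}^2$, and therefore $v_L=0$.

Thus $\int_1^\infty e\,dr\to0$, while $\EE(t,1)\to e_0$ by \eqref{mod1}. It follows that $E(\vec u)=E_W$. Since $T_+=\infty$, Theorem \ref{IMN} shows that $u$ scatters, a contradiction.

Finally, if $u(t)\rightharpoonup0$, then \eqref{hyp} holds by \eqref{B} and Rellich's theorem. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2) and (3)]
If (2) failed, there would be forward global non-scattering solutions $u_n$ with $E(\vec u_n)\le E_W+o(1)$. This contradicts Proposition \ref{compact} with $P_n=0$. If (3) failed, Propositions \ref{shell} and \ref{compact} would give a contradiction in the same way.
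\end{proof}

\section{Proof of Proposition \ref{apriori}}

The equation and the definition of the energy give
\begin{equation}\label{ypp}
y''=8\|u_t\|_{L^2}^2+4\|u\|_{H^1}^2-12E(\vec u),\qquad(y')^2\le4y\|u_t\|_{L^2}^2 .
\end{equation}
Suppose that $y>3E_1$ and $y'\ge0$ at some time. Then $y''>0$, so both inequalities persist. From then on $yy''\ge2(y')^2$, so $1/y$ is positive, concave and strictly decreasing on a half-line. This is impossible. Hence $y'<0$ whenever $y>3E_1$. Together with $y''\ge4(y-3E_1)$, this gives the first two claims of (a).

Suppose next that $y'>\sqrt{24E_1y}$ at some time. Then $\|u_t\|_{L^2}^2>6E_1$, so $yy''\ge\frac32(y')^2$. Consequently $(y')^2/y$ increases and the assumption persists. Then $y^{-1/2}$ is concave and strictly decreasing, which is again impossible. This proves (a).

To get (b), integrate \eqref{ypp} against a bump function on $[t,t+3\ell]$ and integrate by parts twice.

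For (c), the first term in \eqref{B} is bounded by (a) and (b), and this holds already for $t\ge\frac18$. We have
\[
\|F\|_{L^2(\frac14,\infty)}\lesssim\|v\|_{L^\infty}^4\|v\|_{L^2}\lesssim\|v\|_{L^2}^3\|v_r\|_{L^2}^2 .
\]
So $\chi(2r)v$ solves the linear equation with a source bounded in $L^1((t-\frac14,t);L^2)$. We apply the energy inequality from a time in $(t-\frac14,t)$ at which $\|\vec u\|_\HH\lesssim1$. This bounds the second term in \eqref{B}, and hence the third. For the fourth, integrate \eqref{char} along characteristics, back to time $t$ for $X$ and forward to time $t+1$ for $Y$. These characteristics stay in $r\ge1$, where $f$ is bounded.

\section{Proof of Proposition \ref{incoming}}

We first prove that
\begin{equation}\label{Xreg}
\limsup_{t_0\to\infty}\|X_t(\cdot,1)\|_{L^2(t_0,t_0+1)}\lesssim1 .
\end{equation}
The function $X$ solves $X_{tt}-X_{rr}+X=S:=5u^4X-4u^5$. By \eqref{B}, $\|S(\cdot,r)\|_{L^2(t,t+1)}\lesssim r^{-4}$ for $r\ge1$ and $t\ge\frac12$. The function $z:=\chi(t)X$ solves the same equation with source $\chi S+S_0$, where $S_0:=2\chi'X_t+\chi''X$ is supported in $\frac12\le t\le1$. Since the data lie in $\Hr$, we have $S_0\in L^2_{t,r}$.

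Let $\varphi_0\in C_c^\infty(t_0,t_0+1)$ with $\|\varphi_0\|_{L^2}\le1$. Using a smooth even Fourier cutoff, write $\varphi_0=\varphi+\varphi_1$, with $\hat\varphi$ supported in $|\omega|\ge2$ and $\hat\varphi_1$ in $|\omega|\le3$. Then $\langle t-t_0\rangle\varphi$ and $\langle t-t_0\rangle\varphi_1'$ are $O(1)$ in $L^2$.

We apply Green's formula to $z$ and $\Phi^+$ on $r>1$. There is no contribution from $t=+\infty$: insert a cutoff in time, move its derivatives onto $\Phi^+$, and use \eqref{B} and the decay of $\Phi^+$. On the boundary we substitute $z_r=z_t-\chi'X-\chi f$. This gives
\[
-\int\big[(2\varphi'+B\varphi)z+\varphi(\chi'X+\chi f)\big](t,1)\,dt=\iint_{r>1}\Phi^+(\chi S+S_0)\,dr\,dt .
\]
By \eqref{weights} and \eqref{B}, the terms on the left other than $\int\varphi'z$ are $O(1)$, and
\[
\iint_{r>1}|\Phi^+\chi S|\lesssim\int_1^\infty r\cdot r^{-4}\,dr\lesssim1 .
\]
For any $L>1$, \eqref{weights} also gives
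\[
\iint_{r>1}|\Phi^+S_0|\lesssim L^{3/2}t_0^{-1}\|S_0\|_{L^2}+\|S_0\|_{L^2(r>L)} .
\]
So this term tends to $0$ as $t_0\to\infty$, uniformly in $\varphi_0$. Finally $\int\varphi_1'z\,dt=O(1)$. Hence $|\int\varphi_0'X(t,1)\,dt|\lesssim1$ for large $t_0$, which is \eqref{Xreg}.

Now let $0<\sigma\le1$. By \eqref{char},
\begin{gather*}
v(\tau+\sigma,1+\sigma)-v(\tau,1)=\int_0^\sigma X(\tau+s,1+s)\,ds,\\
X(\tau+s,1+s)=X(\tau+2s,1)-\int_0^sf(\tau+2s-s',1+s')\,ds' .
\end{gather*}
We have $|f|\lesssim|v|$ for $r\ge1$. So the average $\sigma^{-1}\int_0^\sigma X(\tau+2s,1)\,ds$ is $O(\kappa/\sigma)$ in $L^1(t-1,t+2)$. Averaging once more over $[\tau,\tau+\sigma]$ gives a function that is $O(\kappa\sigma^{-3/2})$ in $L^2(t-1,t+1)$. By \eqref{Xreg}, this function differs from $X(\cdot,1)$ by $O(\sigma)$ in $L^2$. We conclude by taking $\sigma\sim\kappa^{2/5}$.

\section{Proof of Proposition \ref{cone}}

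For $|\tau-t|\le r\le1$, integration of \eqref{char} gives
\begin{equation}\label{rep}
\begin{aligned}
X(\tau,r)&=X(\tau+r-1,1)+\int_r^1f(\tau+r-s,s)\,ds,\\
Y(\tau,r)&=Y(\tau-r+1,1)-\int_r^1f(\tau-r+s,s)\,ds .
\end{aligned}
\end{equation}
All the points that occur here lie in the cone. Define
\begin{gather*}
Z(r):=\frac1r\int_{t-r}^{t+r}|v_t(\tau,r)|\,d\tau,\qquad U(r):=1+5\max_{|\tau-t|\le r}u(\tau,r)^4,\\
J_0(r):=\int_r^1sU(s)Z(s)\,ds .
\end{gather*}
On the slice $|\tau-t|\le s$, the oscillation of $v(\cdot,s)$ is at most $sZ(s)$, and that of $f(\cdot,s)$ is at most $sU(s)Z(s)$. Adding the two formulas in \eqref{rep} therefore gives $|v_t-k_+|(\tau,r)\le\frac12J_0(r)$. Hence
\[
Z\le Z_0+J_0,\qquad U\lesssim1+u(t,r)^4+Z^4,
\]
where $Z_0=Z_0(t,\cdot)$. We also have $r^2u(t,r)^4+\int_0^1su(t,s)^4ds\lesssim1$. Since $rZ_0(r)$ is nondecreasing, the hypothesis implies $Z_0(r)\lesssim\nu r^{-1/2}$.

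Assume that $\int_\rho^1sZ^4\,ds\le1$ for some $\rho>0$. Then $\int_\rho^1sU\,ds\lesssim1$, and Gronwall's lemma gives
\[
J_0(r)\lesssim\int_r^1sUZ_0\,ds\qquad(\rho\le r\le1).
\]
It follows that $J_0\lesssim M$ and $Z\lesssim\nu r^{-1/2}$ on $[\rho,1]$. So $r^2U\lesssim1$, and $J_0(r)\lesssim\int_r^1Z_0\,ds/s$. By Hardy's inequality $\|J_0\|_{L^2(\rho,1)}\lesssim\nu$. Therefore
\[
\int_\rho^1sZ^4\,ds\le\sup_{[\rho,1]}(sZ^2)\int_\rho^1Z^2\,ds\lesssim\nu^4 .
\]
If $\nu_0$ is small, a continuity argument in $\rho$ shows that these bounds hold on all of $(0,1]$.

Subtracting the two formulas in \eqref{rep} at $\tau=t$, we get
\begin{equation}\label{vr}
\Big|v_r-k_--\int_r^1f(t,s)\,ds\Big|\le J_0 .
\end{equation}
Integrating from $r$ to $1$ gives $|v(t,r)|\lesssim\nu+\int_r^1s(1+u^4)|v|\,ds$, and (i) follows by Gronwall's lemma. Then (ii) holds with $J=2J_0+C\nu$.

For (iii), let $c:=\int_0^1F(t,s)\,ds$, which is finite because $u(t)$ is bounded. The difference $g:=v-v^c$ satisfies
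\[
g_r=h-\int_0^rQg\,ds,\qquad0\le Q\le5\big(v^4+(v^c)^4\big)s^{-4},\qquad\int_0^1sQ\,ds\lesssim1 .
\]
By (ii), $r^{-1}\int_0^r|h|\lesssim M$. So $|g|/r\lesssim M+\int_0^rsQ\,(|g|/s)\,ds$. Gronwall's lemma gives $|g|\lesssim Mr$, and then $|g_r-h|\lesssim M$.

\section{Proof of Proposition \ref{bubble}}

All times in this section are large. By \eqref{hyp}, \eqref{B} and interpolation, $|v|\lesssim\delta^{1/2}$ on $[1,R]$, uniformly in $R\ge2$. For $r\ge R$ we have $|u|\lesssim1/R$. So $u^4\le0.01$ on $r\ge1$ if $R$ is large and $\delta$ is small. By Proposition \ref{incoming},
\[
\|X(\cdot,1)\|_{L^2(t-3,t+3)}+|v(t,1)|\le\delta_1,\qquad\delta_1:=C\delta^{1/5}.
\]

\subsection{The outgoing wave becomes small}
Suppose that $\|Y(\cdot,1)\|_{L^2(t-3,t+3)}\le5\delta_1$. By \eqref{B} and \eqref{max}, there is $s\in(t-1,t+1)$ with $\|\vec u(s)\|_\HH\lesssim1$ and $M(s)\lesssim\delta_1$. Proposition \ref{cone} gives $c\in\R$ such that
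\begin{equation}\label{good}
\|v_r(s)-\partial_rv^c\|_{L^2(0,1)}+\|v_t(s)\|_{L^2(0,1)}+\|v(s)\|_{L^\infty(0,1)}+|v^c(1)|\lesssim\delta_1 .
\end{equation}
The bound on $v^c(1)$ forces $|c|\lesssim\delta_1$ or $|c|\gtrsim\delta_1^{-1}$. So $\EE(s,1)$ is within $O(\delta_1)$ of $0$ or of $e_0$. By \eqref{flux} the same is true of
\[
\EE^*(t):=\frac16\int_{t-3}^{t+3}\EE(\tau,1)\,d\tau .
\]

In general,
\[
\frac{d}{dt}\EE^*(t)=\frac1{24}\int_{t-3}^{t+3}(X^2-Y^2)(\tau,1)\,d\tau .
\]
If this derivative is at least $-\delta_1^2$, then the assumption on $Y$ above holds. Hence the derivative is less than $-\delta_1^2$ whenever $\EE^*$ lies outside two intervals of length $O(\delta_1)$ around $0$ and $e_0$. By \eqref{B} and conservation of energy, $\EE^*$ is bounded. It therefore stays in one of these intervals from some time on, and \eqref{good} holds at arbitrarily large times $s$. Integrating the derivative over unit intervals, we obtain
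\[
N(t)\lesssim\delta_1^{1/2}\sim\delta^{1/10}.
\]

\subsection{At most one bubble}
Let $\dot H$ be the space of functions $g$ on $[0,\infty)$ with $g(0)=0$, normed by $\|g'\|_{L^2}$. Let $\hat v(t)\in\dot H$ be equal to $v(t,r)$ for $r\le1$ and to $v(t,1)$ for $r\ge1$. Let $d(t)$ be its distance to $\{0\}\cup\{\pm v_\mu:\mu>0\}$. This is a continuous function, and $d(s)\lesssim\delta_1$ at the times \eqref{good}.

We claim that, for a small absolute constant $d_0$,
\begin{equation}\label{boot}
d(t)\le d_0\quad\Longrightarrow\quad d(t)\lesssim N(t).
\end{equation}
If $d(t)\le d_0$, then Proposition \ref{cone} applies with $\nu\sim N(t)$ and gives
\begin{equation}\label{PS}
\Big\|\hat v_r-\int_r^\infty\hat v^5s^{-4}\,ds\Big\|_{L^2(0,\infty)}\lesssim N(t).
\end{equation}
If $\hat v$ is near $0$, then $\|\hat v\|_{\dot H}\lesssim N+\|\hat v\|_{\dot H}^5$, and the claim follows.

Suppose that $\hat v$ is near the family $\{v_\mu\}$; the other sign is symmetric. Fix a nonzero $\zeta\ge0$ in $C_c^\infty(0,\kappa_0)$, where $\kappa_0<1$ is a small absolute constant specified below. Then $\int\zeta\Psi<0$. By the implicit function theorem we can choose $\mu$, depending in a $C^1$ way on $\hat v$, such that
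\begin{equation}\label{orth}
\int\zeta(r/\lambda)(\hat v-v_\mu)\,dr=0,\qquad\|\hat v-v_\mu\|_{\dot H}\lesssim d(t).
\end{equation}
The operator $-\partial_r^2-5v_\mu^4r^{-4}$, from $\dot H$ to its dual, is a compact perturbation of an isomorphism, and its kernel is spanned by $\Psi(r/\lambda)$. So it is bounded below on the functions orthogonal to $\zeta(r/\lambda)$, uniformly in $\mu$ by scaling. Then \eqref{PS} gives $\|\hat v-v_\mu\|_{\dot H}\lesssim N+\|\hat v-v_\mu\|_{\dot H}^2$. This proves \eqref{boot}.

By continuity, $d(t)\lesssim N(t)$ for all large $t$. Moreover $\hat v$ stays near exactly one of the three sets $\{0\}$, $\{v_\mu\}$, $\{-v_\mu\}$. In each case $\|v_t\|_{L^2(0,1)}+\|v\|_{L^\infty(0,1)}\lesssim N$, by Proposition \ref{cone}.

If $\hat v$ stays near $0$, then $\|\vec u(t)\|_\HH\lesssim1$ and $\|u(t)\|_{L^6}^6\lesssim\delta^{3/5}+R^{-3}$. By \eqref{interp} and the Strichartz estimate, on any late interval,
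\[
\|u\|_{L^4L^{12}}\lesssim1+\|u\|_{L^\infty L^6}\|u\|_{L^4L^{12}}^4 .
\]
We now fix $R$ large. For $\delta$ small, a continuity argument shows that $u$ scatters, contrary to our assumption. So we may assume that $\hat v$ stays near $\{v_\mu\}$. Since $\hat v_r=0$ on $r>1$, the parameter $\mu$ is not large. Then $v_\mu(1)\lesssim N$ gives $\mu\lesssim N$. This proves \eqref{mod1}.

\subsection{Pointwise bounds}
Write $F-v_\mu^5r^{-4}=Q\eta$, so that $0\le Q\le5(v^4+v_\mu^4)r^{-4}$. With $c_0:=\int_0^1Q\eta\,ds$ and $\tilde h:=h-v_\mu'(1)$, we have
\[
\eta_r=c_0-\int_0^rQ\eta\,ds+\tilde h,\qquad\frac\eta r=c_0-\int_0^r\Big(1-\frac sr\Big)sQ\,\frac\eta s\,ds+\frac1r\int_0^r\tilde h\,ds .
\]
By Proposition \ref{cone} (ii), $|v_t|+|\tilde h|\lesssim k+M$, so the last term is $O(M)$. The integral $\int_0^1sQ\,ds$ is bounded by an absolute constant. Gronwall's lemma gives $|\eta|/r\lesssim|c_0|+M$.

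We also have $\int_0^{\kappa_0\lambda}sQ\,ds\lesssim\kappa_0^2+N^4$. So, if $\kappa_0$ is small, $|\eta/r-c_0|\le\frac12|c_0|+CM$ on $(0,\kappa_0\lambda)$. By \eqref{orth}, $\eta$ vanishes somewhere in this interval. Hence $|c_0|\lesssim M$, which gives the bounds on $\eta$ and $\eta_r$ in \eqref{mod2}.

Finally, differentiating \eqref{orth} gives
\[
\int\zeta(r/\lambda)v_t\,dr=\mu'\Big[\lambda\int\zeta\Psi+\frac2\mu\int\frac r\lambda\zeta'(r/\lambda)\eta\,dr\Big].
\]
The left side is $O(\lambda M)$. Since $|\eta|\lesssim N\sqrt r$, the bracket is $\lambda(\int\zeta\Psi+O(N))$. So $|\mu'|\lesssim M$.

\section{Proof of Proposition \ref{decay}}

\subsection{The boundary condition created by the bubble}
Define
\[
\GG(t,r):=\int_r^1(s-r)F(t,s)\,ds\quad(r\le1),\qquad\GG:=0\quad(r\ge1),
\]
and put $\tilde v:=v+\GG$ and $V:=u^4\mathbf 1_{r>1}$. Then
\begin{equation}\label{side}
\tilde v_{rr}-\tilde v_{tt}=(1-V)\tilde v-\GG-\GG_{tt},\qquad0.99\le1-V\le1 .
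\end{equation}
The Cauchy data of $\tilde v$ at $r=0$ are
\[
q:=\int_0^1sF\,ds,\qquad b:=v_r(t,0)-\int_0^1F\,ds .
\]
We claim that $b=G'+H$, where the quantity
\[
\mathrm{Err}(t):=|q-\mu|+|G|+|H|+\int_0^1(|\GG|+|\GG_t|)\,dr
\]
satisfies
\begin{equation}\label{cubic}
\int_{t-1}^{t+1}\mathrm{Err}(\tau)\,d\tau\lesssim\sup_{|s-t|\le2}N(s)^3 .
\end{equation}
By \eqref{max}, it suffices to show that $\mathrm{Err}\lesssim NM^2+N^4|v_r(t,1)|$. Recall that $N\le M$ and $\lambda\lesssim N^2$.

We use two facts. First, the averages of $k$ over the intervals $(0,r)$ are $O(M)$. So \eqref{mod2} gives
\begin{equation}\label{mono}
\int_0^1w|v_t|\,dr\lesssim M\int_0^1w\,dr\qquad\text{for nonincreasing }w\ge0 .
\end{equation}
Second, $|v|+v_\mu\lesssim\min(\sqrt r,N)$. So
\[
(v^4+v_\mu^4)r^{-2}\lesssim w_0:=\min(1,N^4r^{-2}),\qquad\int_0^1w_0\lesssim N^2 .
\]
We have $\int_0^1v_\mu^5s^{-3}ds=v_\mu(1)-v_\mu'(1)=\mu+O(\mu^5)$. Hence $|q-\mu|\lesssim N^5+\int_0^1w_0|\eta|/s\,ds\lesssim N^2M$. In the same way,
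\[
\int_0^1|\GG|\,dr\lesssim\int_0^1w_0|v|\,dr\lesssim N^3,\qquad\int_0^1|\GG_t|\,dr\lesssim\int_0^1w_0|v_t|\,dr\lesssim N^2M .
\]

To treat $b$, let $\psi:=\Psi(r/\lambda(t))$ and $\mathcal Q:=(v^5-v_\mu^5-5v_\mu^4\eta)r^{-4}$. The equation reads
\[
v_{tt}+v=\eta_{rr}+5v_\mu^4r^{-4}\eta+\mathcal Q .
\]
We multiply by $\psi$ and integrate by parts. Since $\psi$ and $\eta$ vanish at $r=0$,
\[
\int_0^1\psi(v_{tt}+v)\,dr=(\psi\eta_r-\psi_r\eta)(t,1)+\int_0^1\psi\mathcal Q\,dr .
\]
On the other hand, $\int_0^1(v_{tt}+v)\,dr=v_r(t,1)-b$. At $r=1$ we have $|\psi-1|+|\psi_r|\lesssim N^4$. Subtracting the two identities, we get $b=G'+H$ with
\begin{gather*}
G:=\int_0^1(\psi-1)v_t\,dr,\\
H:=\int_0^1\big[(\psi-1)v-\psi_tv_t-\psi\mathcal Q\big]dr+O\big(N^4|v_r(t,1)|+N^5\big).
\end{gather*}
We have $|\psi-1|\lesssim\langle r/\lambda\rangle^{-2}$ and $|\psi_t|\lesssim\mu^{-1}M\langle r/\lambda\rangle^{-2}$. By \eqref{mono},
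\[
|G|\lesssim\lambda M,\qquad\int_0^1|(\psi-1)v|\lesssim\lambda N,\qquad\int_0^1|\psi_tv_t|\lesssim\mu M^2 .
\]
Finally $|\mathcal Q|\lesssim NM^2(v^2+v_\mu^2)r^{-2}$, whose integral is $O(NM^2)$ by Hardy's inequality. This proves \eqref{cubic}.

\subsection{Evolution in the radial variable}
Let
\[
\TT g(t,r):=\frac12\int_0^r\int_{|\tau-t|<r-s}g(\tau,s)\,d\tau\,ds,\qquad\mu^\sharp(t,r):=\frac{\mu(t+r)+\mu(t-r)}2 .
\]
We apply d'Alembert's formula to \eqref{side}, with $r$ as the evolution variable. For $t-r$ large it gives
\[
\tilde v=\mu^\sharp+\TT[(1-V)\tilde v]+\RR,
\]
where
\begin{align*}
\RR(t,r)={}&\frac12\sum_\pm(q-\mu\pm G)(t\pm r)+\frac12\int_{t-r}^{t+r}H\,d\tau-\TT\GG\\
&-\frac12\int_0^r\big[\GG_t(t+r-s,s)-\GG_t(t-r+s,s)\big]ds .
\end{align*}
For any function $g$, write $\bar g(t):=\int_t^{t+1}|g(\tau)|\,d\tau$. Then $\overline{\TT g}\le\TT\bar g$, and
\begin{equation}\label{Rbar}
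\bar\RR(t,r)\lesssim\int_{t-r}^{t+r+1}\mathrm{Err}(\tau)\,d\tau .
\end{equation}
Solving the Volterra equation, we get $\tilde v=v^++v^e$, where
\[
v^+:=\sum_{j\ge0}(\TT(1-V))^j\mu^\sharp,\qquad v^e:=\sum_{j\ge0}(\TT(1-V))^j\RR .
\]
The operator $\TT$ is positive and $\mu>0$. So, with $m^2=0.99$,
\begin{equation}\label{comp}
\sum_j(m^2\TT)^j\mu^\sharp\le v^+\le\sum_j\TT^j\mu^\sharp,\qquad\overline{v^e}\le\sum_j\TT^j\bar\RR .
\end{equation}
The first sum solves $g_{rr}-g_{tt}=m^2g$ with data $(\mu,0)$. In terms of the modified Bessel function $I_1$, it equals
\[
\mu^\sharp+\frac12\int_{-r}^r\frac{mr}{\rho}I_1(m\rho)\,\mu(t+\sigma)\,d\sigma,\qquad\rho=\sqrt{r^2-\sigma^2}.
\]
Since $m>0.99$, we obtain the lower bound
\begin{equation}\label{lower}
v^+(t,r)\gtrsim\int_{\sigma^2\le r^2-1}e^{0.99\sqrt{r^2-\sigma^2}}\mu(t+\sigma)\,d\sigma .
\end{equation}
For upper bounds we use $\TT(e^{-\alpha t+\gamma r})\le(\gamma^2-\alpha^2)^{-1}e^{-\alpha t+\gamma r}$, valid for $\gamma>\alpha\ge0$. It implies
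\begin{equation}\label{upper}
\sum_j\TT^j(e^{-\alpha t+\gamma r})\lesssim_{\alpha,\gamma}e^{-\alpha t+\gamma r}\qquad\text{if }\gamma>\sqrt{1+\alpha^2}.
\end{equation}

\subsection{A gain of decay}
Let $a\ge0$. Suppose that $N(t)\le n(t):=\varepsilon e^{-at}$ for $t\ge T$, where $T$ is so large that all the preceding estimates apply. In this subsection constants may depend on $a$. Put $\alpha:=3a$ and $\beta:=\sqrt{1+\alpha^2}$. We claim that, for a large constant $C$,
\begin{equation}\label{gain}
N(t)\lesssim n(t)^{1.16}\quad\text{if}\quad n(t)\le\frac1C\ \text{ and }\ t\ge T+C+3(\beta-\alpha)\log\frac1{n(t)} .
\end{equation}
Fix such a $t$ and write $n=n(t)$. Below, $\tau$ ranges over intervals of bounded length around $t$, on which $n(\tau)\sim n$.

\emph{Step 1: the average of $\mu$.} Let $\gamma:=\beta+0.01/\beta$. By \eqref{cubic}, \eqref{Rbar}, \eqref{comp} and \eqref{upper},
\begin{equation}\label{ve}
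\overline{v^e}(t',r)\lesssim\varepsilon^3e^{-\alpha t'+\gamma r}\qquad\text{for }t'-r\ge T+3 .
\end{equation}
Choose $\rho:=3\log(1/n)$, $r:=\beta\rho$ and $t':=\tau+\alpha\rho$. Then $t'-r\ge T+3$, and
\[
r^2-(t'-\tau)^2=\rho^2,\qquad-\alpha t'+\gamma r=-\alpha\tau+1.01\rho .
\]
At this radius $\tilde v=v=O(1)$. We average \eqref{lower} over $[t',t'+1]$ and keep only the $\sigma$ with $|t'+\sigma-\tau|\le1$. This gives $e^{0.99\rho}\bar\mu(\tau)\lesssim1+n^3e^{1.01\rho}$, and so
\[
\bar\mu(\tau)\lesssim n^{2.9}.
\]
By \eqref{comp} and \eqref{ve}, it follows that
\begin{equation}\label{vsmall}
\overline{\tilde v}(\tau,r)\lesssim n^{2.9}\qquad(0<r\le2).
\end{equation}

\emph{Step 2: the incoming wave.} Since $\tilde v=v$ for $r\ge1$, Proposition \ref{incoming} and \eqref{vsmall} show that $X(\cdot,1)$ is $O(n^{1.16})$ in $L^2$ on bounded intervals around $t$.

\emph{Step 3: the outgoing wave.} We use the flux identity at the radius $\ell:=n$. We expand the energy around $v_\mu$. The linear term reduces to $v_\mu'(\ell)\eta(\ell)=O(n^3)$. The static energy of $v_\mu$ in $r>\ell$ is $O(n^3)$, and so is $\int_0^\ell v^2$. The remaining terms are bounded by $\int_0^\ell(v_t^2+\eta_r^2+\eta^2/r^2)\,dr$. By \eqref{mod2},
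\[
|\EE(\tau,\ell)-e_0|\lesssim n^3+\int_0^\ell(k+M)^2\,dr .
\]
By \eqref{max}, the right side is $O(n^3)$ in $L^1_\tau$. For a bump function $\phi$ equal to $1$ on $[t-3,t+3]$, \eqref{flux} gives
\begin{equation}\label{YX}
\int\phi\,(Y^2-X^2)(\tau,\ell)\,d\tau=4\int\phi'\,(\EE(\tau,\ell)-e_0)\,d\tau=O(n^3).
\end{equation}

We pass from $r=\ell$ to $r=1$ by \eqref{rep}. Along a characteristic, $\int_\ell^1|F|\,ds\lesssim n^5\ell^{-3}=n^2$. The integral $\int_\ell^1|v|\,ds$ is $O(n)$ in $L^\infty_\tau$. It is also $O(n^{2.9})$ in $L^1_\tau$, by \eqref{vsmall} and the bound on $\GG$. So it is $O(n^{1.95})$ in $L^2_\tau$. Step 2 and \eqref{YX} now give
\[
\|Y(\cdot,1)\|_{L^2(t-1,t+1)}\lesssim n^{1.16}+n^{1.5}+n^{1.95}.
\]
Finally $|v(t,1)|\le\bar v(t,1)+\|v_t(\cdot,1)\|_{L^1(t,t+1)}\lesssim n^{1.16}$. This proves \eqref{gain}.

\subsection{Iteration}
We first take $a=0$. Let $\varepsilon$ be small in terms of $E_1$, and suppose that $N\le\varepsilon$ on $[T,\infty)$. Then \eqref{gain} gives $N\le\varepsilon^{1.1}$ on $[T+4\log(1/\varepsilon),\infty)$. We start from $\varepsilon_0\sim\delta^{1/10}$ and obtain $N\le\varepsilon_j:=\varepsilon_0^{1.1^j}$ for $t\ge T_j$, where $T_{j+1}-T_0\lesssim\log(1/\varepsilon_j)$. So $N(t)=O(e^{-at})$ for some $a>0$.

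For $a>0$ we have $(\beta-\alpha)\alpha=\alpha/(\alpha+\beta)<\frac12$. So the conditions in \eqref{gain} hold for all large $t$, and we may replace $a$ by $1.16a$. Repeating this, we get $N(t)=O(e^{-at})$ for every $a$.

Now \eqref{Rbar}, \eqref{comp} and \eqref{upper} give $\bar v(t,r)\lesssim_ae^{-at+(a+1)r}$ for $r\ge1$ and $t-r$ large. Given $\theta<1$, choose $a$ with $(a+1)\theta<a$. Then $\bar v$ is exponentially small on $1\le r\le\theta t$. By \eqref{B}, $v(\cdot,r)$ is uniformly H\"older continuous of order $\frac12$, so $|v|\lesssim\bar v^{1/3}$. This completes the proof.

\section{Proof of Proposition \ref{compact}}

Let $y_n:=\|w_n\|_{L^2}^2$. By Proposition \ref{apriori} and (b), $y_n$ is bounded, and $y_n(t)\lesssim1$ for $t\ge T_n$, for some $T_n\ge2$. Let $\Omega$ be the set of $t>T_n$ at which $K(w_n)<0$. On the closure of $\Omega$ we have $\|\nabla w_n\|_{L^2}^2\ge3E_W$.

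By (a), (b) and the computation \eqref{ypp}, there are positive numbers $\sigma_n\to0$ such that $y_n''\ge4y_n-\sigma_n$ on $\Omega$. By (a) and \eqref{EK}, we may also arrange that $y_n<\sigma_n$ at the boundary points of $\Omega$ in $(T_n,\infty)$.

On $\Omega':=\Omega\cap\{y_n>\sigma_n\}$ we have $y_n''\ge3\sigma_n$. Since $y_n$ is bounded, $\Omega'$ has no unbounded component. At the boundary points of $\Omega'$ in $(T_n,\infty)$ we have $y_n=\sigma_n$. By convexity, no component can have two such endpoints. So $\Omega'$ is bounded, and for all large $t$
\begin{equation}\label{sign}
y_n(t)>\sigma_n\quad\Longrightarrow\quad K(w_n(t))\ge0 .
\end{equation}

Suppose that, along a subsequence, $u_n$ does not scatter. By Theorem \ref{main} (1) and (b), there are times $s_n$, so large that \eqref{sign} applies, with $\|w_n(s_n)\|_{L^2(1\le|x|\le R)}\ge\delta/2$. Then $K(w_n(s_n))\ge0$. By \eqref{EK}, $\vec w_n(s_n)$ is bounded in $\HH$, and
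\[
\limsup_n\|\nabla w_n(s_n)\|_{L^2}^2<3E_W .
\]
After extraction, $\vec w_n(s_n)=\vec\phi+\vec z_n$, with $\vec z_n\rightharpoonup0$. By Rellich's theorem $\vec\phi\ne0$.

The $\dot H^1$ norms decouple, so $K\ge0$ on the first components of $\vec\phi$ and of $\vec z_n$ for large $n$. Hence $E(\vec\phi)>0$ and $E(\vec z_n)\ge0$. The energy also decouples, by the Brezis-Lieb lemma. Therefore
\[
E(\vec\phi)\le E_W,\qquad\limsup_nE(\vec z_n)<E_W .
\]
Let $U$ and $U_n$ be the solutions with data $\vec\phi$ and $\vec z_n$. By Theorem \ref{IMN} they are global, and uniformly bounded in $L^5L^{10}\cap L^\infty H^1$. Any weak limit of $U_n$ is a solution in this class with zero data. So $U_n\to0$ in $L^2_{\mathrm{loc}}(\R^{1+3})$.

By interpolation, $U_n\to0$ locally in $L^jL^{2j}$ for $1\le j\le4$. Approximating $U$ in $L^5L^{10}$ by test functions, we get $\|U^{5-j}U_n^j\|_{L^1L^2}\to0$ for these $j$. Let $p_n$ be the free wave with data $\vec P_n(s_n)$ at time $0$. By (c), the function $U+U_n+p_n$ is bounded in $L^5L^{10}$ on $[0,\infty)$, and it solves \eqref{KG} there up to an error that is $o(1)$ in $L^1L^2$. Its data are $\vec u_n(s_n)$. By the stability lemma, $u_n$ scatters for large $n$, a contradiction.

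\section{Proof of Proposition \ref{shell}}

We drop the index $n$. The energies are bounded, and $\|u(0)\|_{L^2}\lesssim\epsilon$ by H\"older's inequality. So \eqref{B} holds.

We extend the data from $|x|\ge\epsilon$ to an element of $\Hr$ of size $O(\epsilon)$ in $\HH$. By finite speed of propagation, the small global solution that it generates coincides with $u$ for $t\ge0$ and $r\ge\epsilon+t$. We use it to define $u$ for $t<0$ and $r\ge\epsilon+|t|$. In particular $X(\cdot,1)$ and $Y(\cdot,1)$ are $o(1)$ in $L^2(-1,1-\epsilon)$.

\subsection{All the energy in excess of $E_W$ leaves in a thin shell}
By \eqref{B} and the pigeonhole principle, there are $L\to\infty$ and $\ell\to0$ with $\ell/L\ge\epsilon$ such that
\[
\int_{1+\ell/L}^{1+2\ell}Y(\tau,1)^2\,d\tau=o(1).
\]
Let $g(\tau):=Y(\tau,1)\mathbf 1_{|\tau-1|\le\ell/L}$, so that $\|g\|_{L^2}\lesssim1$. We claim that
\begin{equation}\label{excess}
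E(\vec u)\le E_W+\pi\|g\|_{L^2}^2+o(1).
\end{equation}

For $t\in[\ell,2\ell]$, the function $Z_0(t,\cdot)$ depends on $X(\cdot,1)$ and $Y(\cdot,1)$ on $[-1,1+2\ell]$. We split these into three parts.
\begin{itemize}
\item The function $g$ contributes $O((\ell/L)^{1/2}r^{-1})$, and only for $r\ge\ell/4$.
\item The restriction of $X(\cdot,1)$ to $[1-\epsilon,1+2\ell]$ contributes $O(\ell^{1/2})$, and only for $r\ge\frac12$.
\item The remainder is $o(1)$ in $L^2$. By Hardy's inequality it contributes $o(1)$ in $L^2(0,1)$. By the maximal theorem it contributes $o(\ell^{-1/2})$ in $L^\infty(0,1)$, except for $t$ in a set of measure $o(\ell)$.
\end{itemize}
By Proposition \ref{apriori} (a) and (b), $\int_\ell^{2\ell}\|\vec u\|_\HH^2\lesssim\ell$. So we can fix $t\in[\ell,2\ell]$ at which Proposition \ref{cone} applies with $A_1\lesssim1$, $\nu=o(1)$ and $M=o(t^{-1/2})$.

Put $\check g(r):=g(t+1-r)$. For some $c$ we get, in $L^2(0,2t)$,
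\[
v_t=\tfrac12\check g+o(1),\qquad v_r=\partial_rv^c-\tfrac12\check g+o(1),
\]
and also $|v-v^c|\le o(1)\,r/\sqrt t$. The function $\check g$ is supported in $|r-t|\le\ell/L$, and $|\partial_rv^c|\lesssim r^{-1/2}$. So $\int\check g\,\partial_rv^c=o(1)$. The region $r\ge2t$ carries energy $o(1)$. Therefore
\[
\frac{E(\vec u)}{4\pi}=\int_0^{2t}\Big[\frac12(\partial_rv^c)^2-\frac{(v^c)^6}{6r^4}\Big]dr+\frac14\|g\|_{L^2}^2+o(1).
\]
In the exterior region $v(t,2t)=o(\sqrt t)$, and so $v^c(2t)=o(\sqrt t)$. Along any subsequence we may then assume that $c^2t\to0$ or $c^2t\to\infty$. The integral tends to $0$ in the first case and to $e_0$ in the second. This proves \eqref{excess}.

\subsection{The shell does not return}
We approximate $g$ in $L^2$ by a smooth function supported in $|\tau-1|\le\ell$, and remove its frequencies $|\omega|\lesssim\ell^{-1/2}$ by a smooth even cutoff. Since $\|g\|_{L^1}\lesssim\ell^{1/2}$, the part removed is $O(\ell^{1/4})$ in $L^2(\langle\tau\rangle^2d\tau)$. Taking a primitive, we obtain $\varphi$ as in Section \ref{free} such that
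\begin{equation}\label{phi}
\|\langle\tau\rangle(2\varphi'-g)\|_{L^2}+\|\langle\tau\rangle\varphi\|_{L^2}=o(1).
\end{equation}
Let $\Phi:=\Phi^-$ and $P:=\chi(r)\Phi/r$. From now on $t\ge2$ is arbitrary, and all estimates are uniform in $t$.

By the flux identity, the linear energy of $\Phi(t)$ in $r\le1$ equals $\int_t^\infty\varphi'(\varphi'+B\varphi)\,d\tau$, which is $o(1)$. In the same way, its total linear energy is $\frac14\|g\|_{L^2}^2+o(1)$. By \eqref{weights}, $\|\Phi(t)\|_{L^2}=o(1)$, and hence also $\|\Phi(t)\|_{L^\infty}=o(1)$. Since $P$ vanishes for $r\le\frac12$, these facts and \eqref{B} give (b).

They also show that $\vec P(t)$ is within $o(1)$ in $\HH$ of the radial free wave $r^{-1}(\Phi(t,r)-\Phi(t,-r))$. This wave is bounded in $\HH$, and it is $o(1)$ in $L^6$ for $t\ge2$. So (c) follows from \eqref{interp} and the Strichartz estimate.

To prove (a), let $\mathcal I(t):=\int_1^\infty(v_t\Phi_t+v_r\Phi_r+v\Phi)\,dr$. Then $\mathcal I(\frac12)=o(1)$, and
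\[
\mathcal I'=Y(\cdot,1)\varphi'+v_t(\cdot,1)B\varphi+\int_1^\infty F\Phi_t\,dr .
\]
We integrate from $\frac12$ to $t$. By \eqref{B}, \eqref{weights} and \eqref{phi}, the first term gives $\frac12\|g\|_{L^2}^2+o(1)$ and the second gives $o(1)$. In the third we integrate by parts in time. Since $|F|\lesssim r^{-4}$ and $|F_t|\lesssim r^{-4}|v_t|$, it is bounded by $C\|\langle\tau\rangle\varphi\|_{L^2}=o(1)$. So $\mathcal I(t)=\frac12\|g\|_{L^2}^2+o(1)$, and
\[
E(\vec u(t)-\vec P(t))=E(\vec u)-4\pi\mathcal I(t)+\pi\|g\|_{L^2}^2+o(1)=E(\vec u)-\pi\|g\|_{L^2}^2+o(1).
\]
By \eqref{excess}, this is at most $E_W+o(1)$, which is (a).

\section{Proof of Theorem \ref{main} (4)}

Let $\mathcal S$ be the set of rescalings and translates of $(\pm W,0)$, and measure distances in $\dot H^1\times L^2$. We use the following consequence of Roy's one-pass lemma and blow-up result \cite[Propositions 3.13, 3.14 and 3.16]{Roy}. There are $\epsilon_1,d_1,d_2>0$ such that $T_+<\infty$ whenever
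\begin{itemize}
\item $E(\vec u)<E_W+\epsilon_1$ and $\mathrm{dist}(\vec u(0),\mathcal S)\le d_1$, and
\item at some $t>0$, $\mathrm{dist}(\vec u(t),\mathcal S)\ge d_2$ and $K(u(t))<0$.
\end{itemize}
This is the only place where we rely on \cite{Roy}.

Fix $s_0>0$ small in terms of $d_1$, and let $\sigma>0$ be much smaller. By density and scaling there is a radial $\phi\in C_c^\infty$ with $\mathrm{dist}((\phi,0),\mathcal S)+\|\phi\|_{L^2}\le\sigma$. For $|s-1|\le s_0$, let $u_s$ be the solution with data $(s\phi,0)$. These data are within $d_1$ of $\mathcal S$, and
\[
E(s\phi,0)=\tfrac12E_W(3s^2-s^6)+O(\sigma),\qquad K(s\phi)=3E_W(s^2-s^6)+O(\sigma).
\]
So all the energies are at most $E_W+O(\sigma)$. By Theorem \ref{IMN}, $u_{1-s_0}$ scatters and $u_{1+s_0}$ does not.

Let $s_*$ be the supremum of the parameters for which $u_s$ scatters. Scattering is an open condition, so $u_{s_*}$ does not scatter. By part (2), it blows up in finite time.

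If $u_s$ scatters, then by Roy's result, at each $t\ge0$ either $K(u_s)\ge0$ or $\mathrm{dist}(\vec u_s,\mathcal S)\le d_2$. In both cases conservation of energy bounds $\|\vec u_s(t)\|_\HH$ by a constant independent of $s$ and $t$. By continuous dependence, $u_{s_*}$ obeys the same bound on $[0,T_+)$. It is even in time, so the same holds for negative times. Finally $E(s_*\phi,0)\ge E_W$: otherwise Theorem \ref{IMN} would give the same fate to $u_s$ for all $s$ near $s_*$. Since $\sigma$ is arbitrarily small, $s_*\phi$ has the required properties.

\end{document}
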